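\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\LG}{{}^{L}G}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\diag}{\operatorname{diag}}

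\title[Langlands parameters and the tame generator]{Langlands parameters over $\ZZ[1/p]$ and the choice of tame generator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The stack of Langlands parameters for a reductive group over a local field of residue characteristic $p$ has a model over $\ZZ[1/p]$, defined using a generator of tame inertia. We show that this model depends on the generator: for $GL_{2p-2}$ over $\QQ_p$, with $p\geq 11$, different generators can give non-isomorphic stacks. With coefficients in $\Oc_K[1/p]$, for any number field $K$, we determine exactly when two generators give models that are isomorphic, for every group, compatibly with inertial types. Over $\overline{\ZZ}[1/p]$ the dependence disappears.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a nonarchimedean local field whose residue field has order $q$, a power of the prime $p$. Write $W\supset I\supset P$ for its Weil group, inertia group and wild inertia group, and put
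\[ \Lambda=\ZZ[1/p],\qquad \hat\Lambda=\prod_{l\neq p}\ZZ_l. \]
This paper concerns the moduli of Langlands parameters for $F$ with coefficients in $\Lambda$-algebras. To define these one chooses a topological generator $s$ of $I/P\cong\hat\Lambda$ and a Frobenius element $\phi\in W/P$, and replaces $W$ by the preimage $W_s$ of the abstract group generated by $s$ and $\phi$. If $G$ is a connected reductive group over $F$ with dual group $\hat G$, then the cocycles $W_s\to\hat G$ form a $\Lambda$-scheme $X_s(G)$, and
\[ \Xc_s(G)=[X_s(G)/\hat G] \]
is the stack of Langlands parameters. The choice of $\phi$ is harmless. The other choices of $s$ are the elements $s^u$ for $u\in\hat\Lambda^\times$, and the problem is to decide whether they all give the same stack. They do not (theorem~\ref{thm:abstract}):

\begin{theorem*}
Suppose that $p$ is odd and that $F/\QQ_p$ is a finite extension with ramification index prime to $p-1$. If the stacks $\Xc_s(GL_{2p-2})$ and $\Xc_{s^u}(GL_{2p-2})$ are isomorphic, then
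\[ u\equiv\pm1 \pmod{p-1}. \]
\end{theorem*}

Thus there are at least two isomorphism classes as soon as $p\geq11$. Nothing is assumed about the isomorphism in this theorem. Any identification that could be called canonical would also preserve inertial types (section~\ref{sec:inertial}), and with that requirement we have a complete answer for every $F$ (theorem~\ref{thm:types}):

\begin{theorem*}
Let $K$ be a number field and $R=\Oc_K[1/p]$. There is a type-preserving isomorphism $\Xc_s(G)_R\cong\Xc_{s^u}(G)_R$ for every $G$ if and only if, for every positive integer $N$ prime to $p$, $u$ is congruent modulo $N$ to a unit of $R$.
\end{theorem*}

Over each such $R$ the generators therefore fall into uncountably many classes. The obstruction for $N=q-1$ already appears for tame parameters of $GL_2$. On the other hand, we prove that type-preserving isomorphisms always exist over $\overline\ZZ[1/p]$, and over $\ZZ_{(l)}$ for $l\neq p$ (corollary~\ref{cor:positive}).

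Discretising tame inertia to obtain integral moduli spaces is due to Helm \cite{Helm} for $GL_n$. For general groups the construction was made by Dat, Helm, Kurinczuk and Moss \cite{DHKM} and by Zhu \cite{Zhu}; see also \cite[chapter VIII]{FS}. It is shown in \cite[section 4]{DHKM} that the base change of $X_s(G)$ to each $\ZZ_l$ is independent of the choices, as is the categorical quotient of $X_s(G)$ by $\hat G$. In characteristic zero, independence follows from the description by Weil--Deligne parameters \cite[section 8]{Del}. These results leave open the question for the model over $\Lambda$ itself. Scholze \cite{Sch} has since given a motivic construction that avoids the choice by working over a different base. As far as we know, it had not been determined whether the models over $\Lambda$ are isomorphic.

Our theorems rule out isomorphisms of stacks, and hence $\hat G$-equivariant isomorphisms of the schemes $X_s(G)$. We do not decide whether these schemes become isomorphic when the action of $\hat G$ is forgotten.

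The proofs rest on a first-order calculation with the relation $\phi s\phi^{-1}=s^q$. The two unramified parameters that send $\phi$ to $\diag(1,1)$ and to $\diag(q,1)$ agree modulo $q-1$. An isomorphism of stacks over $R$ rescales the unipotent automorphisms of the first by a unit of $R$, and rescales the monodromy in deformations of the second by another unit. We show that, for a type-preserving isomorphism, the ratio of these units is $\pm u$ modulo $q-1$. To dispense with the hypothesis on types, we use wildly ramified components that are forms of the tame stack for $GL_2$, twisted by $\QQ(\zeta_p)/\QQ$. A norm calculation shows that an isomorphism between such forms has to move tame characters in a prescribed way, and local duality shows that one form occurs more often than the others. The shape of the first theorem recalls Baumslag's non-isomorphic metacyclic groups with the same finite quotients \cite{Bau}.

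Section~\ref{sec:prelim} fixes notation and contains two lemmas about units. In section~\ref{sec:types} we define inertial types and describe the components of $\Xc_s(G)$ that we use. The main theorems are proved in section~\ref{sec:main}, assuming three propositions. Two of these, which give the obstructions, are established by the calculations of section~\ref{sec:calc}. The third constructs isomorphisms when there is no obstruction, and its proof occupies section~\ref{sec:rescale}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Weil groups.}
Let $G_F$ be the absolute Galois group of $F$. The group $G_F/P$ has $p$-cohomological dimension one, so $G_F\to G_F/P$ has a continuous homomorphic section (see \cite[VII.5]{NSW}). We fix one and regard $W/P$ as a subgroup of $W$.

Let $s$ be a topological generator of $I/P$, and let $\phi\in W/P$ lift arithmetic Frobenius. The abstract group that they generate is
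\[ \Gamma_s=s^{\Lambda}\rtimes\phi^{\ZZ}=\langle s,\phi\mid \phi s\phi^{-1}=s^q\rangle, \]
and $W_s=P\rtimes\Gamma_s$. This is a dense subgroup of $W$.

\subsection{Moduli spaces.}
Let $G$ be a connected reductive group over $F$. Its dual group $\hat G$ is taken over $\Lambda$. The group $W$ acts on it through a finite quotient $Q$, and we put $\LG=\hat G\rtimes Q$. For a $\Lambda$-algebra $A$, let $X_s(G)(A)$ be the set of homomorphisms
\[ \rho:W_s\to\hat G(A)\rtimes Q \]
that lift $W_s\to Q$ and are trivial on an open subgroup of $P$. We write $\Sigma=\rho(s)$ and $\Phi=\rho(\phi)$. To give $\rho$ is to give the homomorphism $\rho|_P$, together with elements $\Sigma$ and $\Phi$ that lie over $s$ and $\phi$, act on $\rho|_P$ by conjugation as $s$ and $\phi$ do, and satisfy
\begin{equation}\label{eq:rel}
\Phi\Sigma\Phi^{-1}=\Sigma^q.
\end{equation}

We use the following facts from \cite[theorem 4.1]{DHKM}. Let $P'$ be an open subgroup of $P$ that is normal in $W$ and has trivial image in $Q$. Then the locus $X_s^{P'}(G)$ where $\rho$ is trivial on $P'$ is open and closed, and is a flat affine $\Lambda$-scheme of finite type.

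For $G=GL_n$ we take $Q=1$. The $A$-points of $\Xc_s(GL_n)$ are then the projective $A$-modules of rank $n$ with an action of $W_s$ that is trivial on an open subgroup of $P$.

\subsection{Tangent modules.}\label{sec:tangent}
Let $\Yc$ be an algebraic stack and $M\in\Yc(A)$. Write $T(M)$ for the set of isomorphism classes of lifts of $M$ to $A[\epsilon]$, where $\epsilon^2=0$; a lift includes an identification of its reduction with $M$. This is an $A$-module with a linear action of the automorphisms of $M$, and it is functorial in $A$. An open immersion $f:\Yc\to\Yc'$ induces an isomorphism of automorphism group schemes $\Aut(M)\cong\Aut(fM)$, and a linear isomorphism
\[ df:T(M)\to T(fM). \]
These are compatible with each other and with base change.

\subsection{Units.}
The first lemma is a form of Higman's theorem on units in group rings \cite{Hig}. Both are well known, and we include the proofs.

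\begin{lemma}\label{lem:higman}
Let $K$ be a number field, let $N$ be a positive integer prime to $p$, and let $A=\Oc_K[1/p][x]/(x^N-1)$. Then $\Spec A$ is connected, and every root of unity in $A$ that takes the value $1$ at $x=1$ is a power of $x$.
\end{lemma}

\begin{proof}
Let $z=\sum_{i=0}^{N-1}c_ix^i$ be an idempotent or a root of unity. Its values at the complex points of $A$ are zero or roots of unity. By Fourier inversion each $Nc_i$ is an algebraic integer, and so $c_i\in\Oc_K$. By Parseval's identity, $\sum|c_i|^2\leq1$ under every complex embedding of $K$. If two coefficients were non-zero, each would be a non-zero algebraic integer with all conjugates of absolute value less than one, which is impossible. So $z=c_ix^i$ for some $i$, and both statements follow.
\end{proof}

\begin{lemma}\label{lem:units}
If $k$ and $N$ are coprime positive integers, then some unit of $\overline\ZZ$ is congruent to $k$ modulo $N$.
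\end{lemma}

\begin{proof}
Choose $d\geq2$ with $k^d\equiv1\pmod N$, and then integers $a,b$ with $k^{d-1}a+N^{d-1}b=(1-k^d)/N$. Let $y_1,\dots,y_d$ be algebraic integers whose elementary symmetric functions are $a,0,\dots,0,b$. Then
\[ \prod_{i=1}^d(k+Ny_i)=k^d+k^{d-1}Na+N^db=1. \qedhere \]
\end{proof}

\section{Types}\label{sec:types}

\subsection{Inertial types.}\label{sec:inertial}
Let $\Omega$ be an algebraically closed field of characteristic zero and $\rho\in X_s(G)(\Omega)$. By \eqref{eq:rel}, the semisimple part $\Sigma_{ss}$ of $\Sigma$ has finite order prime to $p$. A power of $\Sigma$ centralises $\rho(P)$, and hence so does the unipotent part of $\Sigma$. There is therefore a unique homomorphism
\[ \tau_\rho:I\to\LG(\Omega) \]
with open kernel that agrees with $\rho$ on $P$ and sends $s$ to $\Sigma_{ss}$.

\begin{definition}
The \emph{inertial type} of $\rho$ is the $\hat G(\Omega)$-conjugacy class of $\tau_\rho$. For a $\Lambda$-algebra $R$, an $R$-isomorphism $\Xc_s(G)_R\to\Xc_{s^u}(G)_R$ is \emph{type-preserving} if it preserves the inertial type of every point valued in such a field $\Omega$. We use the same term for isomorphisms of the schemes $X_s(G)_R$.
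\end{definition}

The next lemma justifies leaving $\phi$ out of the notation.

\begin{lemma}\label{lem:frob}
Up to $\hat G$-equivariant type-preserving isomorphism, $X_s(G)$ does not depend on $\phi$.
\end{lemma}

\begin{proof}
Any other choice is $\phi'=s^a\phi$ with $a\in\hat\Lambda$. Let $e$ be the order of $s$ in $Q$, and write $a=a_0+(1-q)b$ with $a_0\in\ZZ$ and $b\in e\hat\Lambda$. Conjugation by $w=s^b$ fixes $s$ and sends $s^{a_0}\phi$ to $\phi'$. Since $w$ is trivial in $Q$, the map $\rho\mapsto\rho(w^{-1}\cdot w)$ is an equivariant isomorphism. It changes $\tau_\rho$ by conjugation by $\tau_\rho(w)^{-1}\in\hat G(\Omega)$.
\end{proof}

For the choice of $s$ we have the following result, proved in section~\ref{sec:rescale}.

\begin{proposition}\label{prop:rescale}
Let $R$ be a torsion-free $\Lambda$-algebra and $u\in\hat\Lambda^\times$. Suppose that for every positive integer $N$ prime to $p$, the image of $u$ in $R/NR$ lifts to a unit of $R$. Then for every $G$ there is a $\hat G$-equivariant type-preserving isomorphism $X_s(G)_R\cong X_{s^u}(G)_R$.
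\end{proposition}

\subsection{Semilinear parameters.}\label{sec:semilinear}
Let $R=\Oc_K[1/p]$ for a number field $K$. Let $B$ be a finite \'etale Galois $R$-algebra whose Galois group is cyclic of order $m$ dividing $q-1$, and let $\sigma$ be a generator of that group. For an $R$-algebra $A$, put $B_A=B\otimes_RA$, with $\sigma$ acting on the first factor.

\begin{definition}
The stack $\Yc_d(\sigma)$ over $R$ has as $A$-points the projective $B_A$-modules $M$ of rank $d$, equipped with a $\sigma$-semilinear automorphism $\Sigma$ and a linear automorphism $\Phi$ that satisfy \eqref{eq:rel}. We call $M$ \emph{unramified} if $\Sigma^m=1$.
\end{definition}

This is an algebraic stack of finite type. When $m=1$ it is the open and closed substack of $\Xc_s(GL_d)_R$ on which $P$ acts trivially.

If $M$ is unramified, then $\Phi$ commutes with $\Sigma$. By Galois descent, the unramified objects over $A$ are thus equivalent to pairs consisting of a projective $A$-module $V$ of rank $d$ and an automorphism $\Phi$ of $V$. We write $[V,\Phi]$ for the object $B\otimes_RV$ attached to such a pair.

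If $L\in\Yc_1(\sigma)(A)$, then $\Sigma^m$ is multiplication by a scalar $\xi(L)$. This scalar commutes with $\Sigma$, so it lies in $A^\times$, and \eqref{eq:rel} gives $\xi(L)^{q-1}=1$.

Finally, put
\[ M_t=[A^2,\diag(t,1)]\qquad(t\in A^\times), \]
and let $\Yc_2(\sigma)^\circ$ be the connected component of $\Yc_2(\sigma)$ containing the $R$-point $M_1$. Note that $\Aut(M_1)=GL_2$.

\subsection{Wild types of order $p$.}\label{sec:wild}
In this subsection $p$ is odd, $F/\QQ_p$ has finite degree $d$, and $n=2(p-1)$. Take $B=\Lambda[\zeta_p]$ and identify its Galois group with $\FF_p^\times$. Let $\omega:W/P\to\FF_p^\times$ be the cyclotomic character.

For $g,h\in\FF_p^\times$, let $\Zc(g,h)$ be the stack whose $A$-points are the $B_A$-modules that are projective of rank $n$ over $A$, with a $g$-semilinear automorphism $\Sigma$ and an $h$-semilinear automorphism $\Phi$ satisfying \eqref{eq:rel}. If $\sigma$ generates $\FF_p^\times$ then
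\[ \Zc(\sigma,1)=\Yc_2(\sigma), \]
because $B$ is \'etale and $\sigma$ acts transitively on the fibres of $\Spec B_A\to\Spec A$. Let $\Tc$ be the stack of $n$-dimensional representations of the abstract group $\Gamma_s$. The stacks $\Zc(g,h)$ and $\Tc$ are of finite type, and are independent of $s$.

Call a connected component of a stack \emph{distinguished} if it has a $\QQ$-point whose automorphism group scheme is isomorphic to $GL_2$. If $\Xc$ has finitely many distinguished components, let $\Dc(\Xc)$ be their formal sum, in the free abelian group on isomorphism classes of connected stacks.

\begin{lemma}\label{lem:count}
The stack $\Xc_s(GL_n)$ has finitely many distinguished components, and
\[ \Dc(\Xc_s(GL_n))=\Dc(\Tc)+\frac{p^d-1}{p-1}\sum_{g,h\in\FF_p^\times}\Dc(\Zc(g,h))+p^d\,\Dc(\Zc(\omega(s),\omega(\phi))). \]
\end{lemma}

\begin{proof}
Let $\rho$ be a $\QQ$-point with automorphism group $GL_2$. Its endomorphism algebra is four-dimensional with unit group $GL_2$, so it is $M_2(\QQ)$. Hence $\rho\cong\rho_0\oplus\rho_0$ with $\dim\rho_0=p-1$.

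A faithful irreducible rational representation of a non-trivial finite $p$-group is a vector space over $\QQ(\zeta_p)$, through any central element of order $p$. Its dimension is therefore at least $p-1$, and equality forces the group to have order $p$. It follows that either $\rho$ is trivial on $P$, or $\rho$ has no $P$-invariants and $\ker(\rho|_P)$ has index $p$ in $P$. In the second case the kernel is normal in $W$, as $W_s$ is dense.

Let $P_1$ be an open subgroup of index $p$ in $P$ that is normal in $W$. Then $W$ acts on $P/P_1$ by a character $\chi:W/P\to\FF_p^\times$. Since $p$ is invertible, the locus in $\Xc_s(GL_n)$ where $P_1$ acts trivially and $P$ has no invariants is open and closed. Letting $\zeta_p$ act as a generator of $P/P_1$ identifies this locus with $\Zc(\chi(s),\chi(\phi))$. We have shown that every distinguished component lies either in one of these disjoint loci or in the tame locus $\Tc$.

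The subgroups $P_1$ with a given character $\chi$ correspond to the lines in the space $H_\chi=\Hom(P,\FF_p(\chi))^{G_F}$ of continuous equivariant homomorphisms. As $H^2(G_F/P,\FF_p(\chi))=0$, there is an exact sequence
\[ 0\to H^1(G_F/P,\FF_p(\chi))\to H^1(G_F,\FF_p(\chi))\to H_\chi\to0. \]
The first term has dimension $\delta_{\chi,1}$. By Tate duality and the Euler characteristic formula \cite[VII.2, VII.3]{NSW}, the second has dimension $d+\delta_{\chi,1}+\delta_{\chi,\omega}$. So there are $(p^d-1)/(p-1)$ subgroups for each $\chi\neq\omega$, and $p^d$ more than that for $\chi=\omega$. Finally, since $p-1$ divides $q-1$, the map $\chi\mapsto(\chi(s),\chi(\phi))$ is a bijection onto $(\FF_p^\times)^2$.
\end{proof}

\section{Dependence on the generator}\label{sec:main}

We now prove the theorems of the introduction, using proposition~\ref{prop:rescale} together with propositions~\ref{prop:tame} and~\ref{prop:cyc} below.

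\begin{theorem}\label{thm:abstract}
Suppose that $p$ is odd and that $F/\QQ_p$ is a finite extension with ramification index prime to $p-1$. Let $u\in\hat\Lambda^\times$. If $\Xc_s(GL_{2p-2})$ and $\Xc_{s^u}(GL_{2p-2})$ are isomorphic, then $u\equiv\pm1\pmod{p-1}$.
\end{theorem}

\begin{proof}
The hypothesis on $F$ says that $F(\zeta_p)/F$ is totally ramified of degree $p-1$, so $\sigma=\omega(s)$ generates $\FF_p^\times$. By lemma~\ref{lem:frob} we may assume that $\omega(\phi)=1$. Apply lemma~\ref{lem:count} to $s$ and to $s^u$. The first two terms on the right are the same in both cases, and cancelling them leaves
\[ \Dc(\Yc_2(\sigma))=\Dc(\Yc_2(\sigma^u)). \]
The component $\Yc_2(\sigma)^\circ$ is distinguished, since it contains $M_1$. It is therefore isomorphic to a connected component of $\Yc_2(\sigma^u)$. Proposition~\ref{prop:cyc} now gives the congruence.
\end{proof}

\begin{remark}
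The same proof applies to the finite type stacks $[X^{P'}_s(GL_{2p-2})/GL_{2p-2}]$, provided that $P'$ lies in each of the finitely many subgroups $P_1$ occurring in the proof of lemma~\ref{lem:count}.
\end{remark}

\begin{theorem}\label{thm:types}
Let $F$ be any nonarchimedean local field of residue characteristic $p$. Let $K$ be a number field, $R=\Oc_K[1/p]$ and $u\in\hat\Lambda^\times$. The following are equivalent.
\begin{enumerate}
\item For every positive integer $N$ prime to $p$, $u$ is congruent modulo $N$ to a unit of $R$.
\item For every $G$, there is a $\hat G$-equivariant type-preserving isomorphism $X_s(G)_R\cong X_{s^u}(G)_R$.
\item For every $G$, there is a type-preserving isomorphism $\Xc_s(G)_R\cong\Xc_{s^u}(G)_R$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:rescale} shows that (1) implies (2), and (2) implies (3) on passing to quotients.

Suppose that (3) holds, and first take $G=GL_2$. By flatness, every connected component of either stack has a point of characteristic zero. A type-preserving isomorphism therefore restricts to an isomorphism of the tame loci. Identify both of these with the stack $\Yc_2(1)$, for $m=1$, using $s$ on one side and $s^u$ on the other. We obtain an automorphism of $\Yc_2(1)$ that raises the eigenvalues of $\Sigma$ to the power $u$ at each geometric point of characteristic zero. By proposition~\ref{prop:tame}, $u$ is congruent modulo $q-1$ to a unit of $R$.

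Next let $F_r/F$ be unramified of degree $r$, and take $G=\operatorname{Res}_{F_r/F}GL_2$. A point of $\Xc_s(G)$ is a family of rank two modules indexed by $\ZZ/r\ZZ$, with an action of $W_s$ on their sum in which inertia preserves the summands and $\phi$ permutes them cyclically. Taking one summand identifies $\Xc_s(G)$ with the stack for $GL_2$ over $F_r$ defined by $s$ and $\phi^r$. The type of a family determines the type of that summand. The previous paragraph therefore shows that $u$ is congruent to a unit modulo $q^r-1$. Every $N$ prime to $p$ divides some $q^r-1$, so (1) holds.
\end{proof}

\begin{remark}
The $u$ satisfying (1) form a subgroup of uncountable index. Indeed, taking norms shows that $u^{[K:\QQ]}$ lies in the closure of $\pm p^\ZZ$. Choose a prime $l\nmid 2[K:\QQ]$. By Dirichlet's theorem, $\hat\Lambda^\times$ has $(\ZZ/l\ZZ)^{\mathbb N}$ as a quotient, and the image of the subgroup in this quotient is finite.
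\end{remark}

\begin{corollary}\label{cor:positive}
Let $R$ be $\overline\ZZ[1/p]$, or $\ZZ_{(l)}$ for a prime $l\neq p$. Then, for every $G$, the scheme $X_s(G)_R$ is independent of $s$ and $\phi$ up to $\hat G$-equivariant type-preserving isomorphism.
\end{corollary}

\begin{proof}
Every $u$ satisfies the hypothesis of proposition~\ref{prop:rescale}. In the first case this is lemma~\ref{lem:units}. In the second, take an integer congruent to $u$ modulo $Nl$. Lemma~\ref{lem:frob} deals with $\phi$.
\end{proof}

\section{Calculations}\label{sec:calc}

We use the notation of section~\ref{sec:semilinear}, and write $E_{ij}$ for the elementary $2\times2$ matrices.

\subsection{First-order monodromy.}
Let $M=[V,\Phi]$ be an unramified object over $A$. On a lift of $M$ to $A[\epsilon]$, the $m$th power of the semilinear operator is $1+\epsilon\nu$, where $\nu$ is an endomorphism of the $B_A$-module $M$ that commutes with $\Sigma$. Thus $\nu\in\End_A(V)$. This defines an $A$-linear map
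\[ \nu:T(M)\to\End_A(V), \]
which is compatible with base change and with automorphisms of $M$.

\begin{lemma}\label{lem:tangent}
The kernel of $\nu$ is naturally the cokernel of $1-\operatorname{Ad}\Phi$ on $\End_A(V)$. The image of $\nu$ is $\{E:\Phi E\Phi^{-1}=qE\}$.
\end{lemma}

\begin{proof}
The kernel consists of the unramified lifts. These are the lifts of the pair $(V,\Phi)$, which gives the first statement. Raising \eqref{eq:rel} to the power $m$ shows that the image lies in the given set.

Conversely, suppose that $\Phi E\Phi^{-1}=qE$, and put $c=(q-1)/m$. As $B$ is \'etale, it has an element $\theta$ of trace one. Then $c-(q-1)\theta$ has trace zero, so by the additive form of Hilbert's theorem 90 it equals $\eta-\sigma\eta$ for some $\eta\in B$. On $M[\epsilon]$ define
\[ \tilde\Sigma=(1+\epsilon\theta E)\Sigma,\qquad \tilde\Phi=(1+\epsilon\eta E)\Phi. \]
We have $\tilde\Sigma^m=1+\epsilon E$, and
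\begin{align*}
\tilde\Phi\tilde\Sigma\tilde\Phi^{-1}&=\bigl(1+\epsilon(\eta+q\theta-\sigma\eta)E\bigr)\Sigma,\\
\tilde\Sigma^q&=\bigl(1+\epsilon(c+\theta)E\bigr)\Sigma.
\end{align*}
These agree by the choice of $\eta$, so we have a lift with $\nu=E$.
\end{proof}

\subsection{The unit attached to an open immersion.}\label{sec:unit}
Let $\sigma'$ be another generator of the Galois group of $B$, and fix an open immersion
\[ f:\Yc_2(\sigma)^\circ\to\Yc_2(\sigma') \]
over $R$. Let $\TT=\mathbb G_m^2$, and let $\alpha$ be its character $(z_1,z_2)\mapsto z_1/z_2$.

Suppose that $\Spec A$ is connected and that $M\in\Yc_2(\sigma)^\circ(A)$ is a direct sum of two objects of rank one. Then $\TT$ is a subgroup of $\Aut(M)\cong\Aut(fM)$, so $fM$ decomposes into weight spaces, and these are stable under $\Sigma$ and $\Phi$. At a geometric point of $\Spec A$, the module $fM$ is a sum of $m$ two-dimensional spaces which $\Sigma$ permutes transitively. Its automorphism group acts faithfully on each of them. Hence there are exactly two weights, each with a weight space of rank one. By connectedness the weights are the same at all points.

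Apply this to $M_1$. At a geometric point of characteristic zero we obtain a faithful two-dimensional representation of $GL_2$, which is a twist of the standard one. The weights may therefore be labelled $\chi_1,\chi_2$ in such a way that
\begin{equation}\label{eq:weights}
\chi_1/\chi_2=\alpha.
\end{equation}
The same weights occur for any $M$ as above that specialises, compatibly with $\TT$, to a base change of $M_1$. For such $M$, when we write $fM=L_1\oplus L_2$ it is understood that $\TT$ acts on $L_i$ by $\chi_i$.

\begin{proposition}\label{prop:key}
Suppose that $fM_1$ is unramified. Then there is $\lambda\in R^\times$ with the following property.

Let $N$ divide $q-1$, let $R'=\Oc_{K'}[1/p]$ for a finite extension $K'/K$, and put $A=R'[x]/(x^N-1)$. Let $L\in\Yc_1(\sigma)(A)$ satisfy $\xi(L)=x$ and $L|_{x=1}\cong[R',1]$. If
\[ f(L\oplus[A,1])=L_1\oplus L_2, \]
then $\xi(L_i)=x^{u_i}$ for integers $u_1,u_2$ satisfying $u_1-u_2\equiv\lambda\pmod{NR}$.
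\end{proposition}

\begin{proof}
Note that $\Spec A$ is connected by lemma~\ref{lem:higman}, so that $L\oplus[A,1]$ lies in $\Yc_2(\sigma)^\circ$ and the decomposition in the statement is defined. As $fM_1$ is unramified, $\xi(L_i)$ takes the value $1$ at $x=1$. The same lemma shows that it is a power $x^{u_i}$.

Consider the object $M_t$ over $R[t^{\pm1}]$. For each of the two summands of $fM_t$, the invariant $\xi$ is a root of unity in $R[t^{\pm1}]$. It is therefore constant, and it equals $1$ at $t=1$. Since $R$ is regular, every invertible $R[t^{\pm1}]$-module comes from $R$. We may thus fix an isomorphism
\begin{equation}\label{eq:family}
fM_t\cong\bigl[(V_1\oplus V_2)\otimes_RR[t^{\pm1}],\ \diag(t_1,t_2)\bigr],
\end{equation}
where the $V_i$ are invertible $R$-modules of weight $\chi_i$ and $t_i\in R[t^{\pm1}]^\times$. Put $H=\Hom_R(V_2,V_1)$, regarded as a submodule of $\End_R(V_1\oplus V_2)$. By \eqref{eq:weights}, $\TT$ acts on $H$ through $\alpha$. We construct two generators of $H$, and $\lambda$ will be their ratio.

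First set $t=1$. The automorphism group of $fM_1$ is isomorphic to $GL_2$, so $t_1(1)=t_2(1)$, and $f$ gives an isomorphism of $R$-group schemes $GL_2\to GL(V_1\oplus V_2)$. This carries $\TT$ to the diagonal torus, and carries the root subgroup of weight $\alpha$ linearly and isomorphically onto $1+H$. So
\begin{equation}\label{eq:a}
f(1+E_{12})=1+a
\end{equation}
for a generator $a$ of $H$.

Next set $t=q$. By lemma~\ref{lem:tangent}, the only non-trivial weight of $\TT(K)$ on $T(M_q\otimes K)$ is $\alpha$. By the same lemma, the non-trivial weights on $T(fM_q\otimes K)$ are:
\begin{itemize}
\item $\alpha$ and $\alpha^{-1}$, if $t_1(q)=t_2(q)$;
\item $\alpha^{\pm1}$, if $t_1(q)=q^{\pm1}t_2(q)$;
\item none, otherwise.
\end{itemize}
Hence $t_1(q)=qt_2(q)$. We therefore have surjections
\[ \nu:T(M_q)\to RE_{12},\qquad \nu:T(fM_q)\to H. \]
In both cases the target is torsion-free, and the kernel consists of the vectors that become $\TT(K)$-invariant after base change to $K$. So $df$ identifies the kernels and induces an isomorphism $RE_{12}\to H$. Let $b$ be the image of $E_{12}$, and define $\lambda\in R^\times$ by $b=\lambda a$.

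Now put $S=R'/NR'$. Because $q=1$ in $S$, the specialisations $t=1$ and $t=q$ give the same object $\bar M$ over $S$, and the same identification \eqref{eq:family} of $f\bar M$. We claim that, for $v\in T(\bar M)$,
\begin{equation}\label{eq:claim}
\nu(v)=E_{12}\quad\Longrightarrow\quad\nu(df(v))=b.
\end{equation}
Choose $v_0\in T(M_q)$ with $\nu(v_0)=E_{12}$. The claim holds for the image $\bar v_0$ of $v_0$, by the definition of $b$. In general $v-\bar v_0$ lies in the kernel of $\nu$. By lemma~\ref{lem:tangent}, this kernel is spanned over $S$ by the image of the kernel of $\nu$ on $T(M_q)$. We have seen that $\nu\circ df$ vanishes on the latter kernel, and this proves the claim.

There is a homomorphism $A\to S[\epsilon]$ sending $x$ to $1+\epsilon$. The base change of $L\oplus[A,1]$ along it is an element $w\in T(\bar M)$ with
\[ \nu(w)=E_{11},\qquad \nu(df(w))=D:=\diag(u_1,u_2). \]
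Let $n=1+E_{12}$, an automorphism of $\bar M$ coming from $M_1$, and put $v=w-n\cdot w$. Then
\[ \nu(v)=E_{11}-nE_{11}n^{-1}=E_{12}, \]
while \eqref{eq:a} gives
\[ \nu(df(v))=D-(1+a)D(1-a)=(u_1-u_2)a. \]
By \eqref{eq:claim}, $u_1-u_2=\lambda$ in $S$. As $NR'\cap R=NR$, the proposition follows.
\end{proof}

\subsection{The tame case.}
Here $m=1$, so that $B=R$ and $\sigma=\sigma'=1$.

\begin{proposition}\label{prop:tame}
Let $u\in\hat\Lambda^\times$, and let $f$ be an $R$-automorphism of $\Yc_2(1)$. Suppose that, for every geometric point $M$ of characteristic zero, the eigenvalues of $\Sigma$ on $fM$ are the $u$th powers of its eigenvalues on $M$. Then $u$ is congruent modulo $q-1$ to a unit of $R$.
\end{proposition}

\begin{proof}
The object $fM_1$ is a sum of two objects of rank one, and $\Sigma$ acts as $1$ on each of them by hypothesis. So $fM_1$ is unramified. Apply proposition~\ref{prop:key} with $N=q-1$ and $R'=R$, taking $L$ to be the free module of rank one with $\Sigma=x$ and $\Phi=1$. Specialising $x$ to a primitive $N$th root of unity shows that $\{u_1,u_2\}=\{u,0\}$ modulo $N$. Therefore $u\equiv\pm\lambda\pmod{(q-1)R}$.
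\end{proof}

\subsection{The cyclotomic case.}
Now suppose that $p$ is odd, $R=\Lambda$, $B=\Lambda[\zeta_p]$ and $m=p-1$. Put
\[ C=\Lambda[x]/(x^m-1),\qquad A=B[x]/(x^m-1), \]
and let $\gamma$ be the automorphism of $A$ that fixes $x$ and acts as $\sigma$ on $B$. An object $L$ over $A$ is a module over $B\otimes_\Lambda A$. An isomorphism $\gamma^*L\to L$ is the same as a $(1\otimes\gamma)$-semilinear automorphism $\delta$ of $L$ commuting with $\Sigma$ and $\Phi$. Its power $\delta^m$ is an automorphism of $L$ in the usual sense.

\begin{lemma}\label{lem:norm}
Let $k$ be a positive integer prime to $m$, let $L\in\Yc_1(\sigma^k)(A)$, and let $\delta:\gamma^*L\to L$ be an isomorphism. If $\delta^m$ is multiplication by a root of unity $z\in C$, then $\xi(L)=z^{-k}$.
\end{lemma}

\begin{proof}
The scalar $\xi(L)$ commutes with $\delta$, so it lies in $C$. Let $\pi\in B\otimes_\Lambda B\subset B\otimes_\Lambda A$ be the idempotent of the diagonal. It is fixed by $\sigma\otimes\gamma$. Hence $\Sigma\delta^k$ restricts to a $\gamma^k$-semilinear automorphism of the invertible $A$-module $\pi L$. The $m$th power of this automorphism is the root of unity $\xi(L)z^k$.

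Extend scalars along any homomorphism $C\to\QQ_p$. Then $A$ becomes the field $\QQ_p(\zeta_p)$, and $\gamma^k$ generates its Galois group. It follows that the image of $\xi(L)z^k$ is the norm of a unit of $\QQ_p(\zeta_p)$. This extension is totally ramified of degree $p-1$, so the norm of a unit is congruent to $1$ modulo $p$. The only root of unity in $\QQ_p$ with that property is $1$. Since $x^m-1$ has $m$ distinct roots in $\QQ_p$, we conclude that $\xi(L)z^k=1$.
\end{proof}

\begin{lemma}\label{lem:gauss}
There are an object $L\in\Yc_1(\sigma)(A)$ and an isomorphism $\delta:\gamma^*L\to L$ such that $\xi(L)=x$, $L|_{x=1}\cong[B,1]$ and $\delta^m=x^{-1}$.
\end{lemma}

\begin{proof}
Put $c=(q-1)/m$ and
\[ g=-\sum_{i=0}^{m-1}x^{ci}\sigma^i(\zeta_p)\in A. \]
Then $\gamma(g)=x^{-c}g$ and $g|_{x=1}=1$. Each complex value of $g$ is either $1$ or the negative of a Gauss sum, and so is a unit of $\overline\ZZ[1/p]$. The norm of $g$ to $\Lambda$ is thus a unit, and $g\in A^\times$.

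Let $L$ be the free $A$-module of rank $m$ with generators $e_j$, for $j\in\ZZ$, subject to $e_{j+m}=xe_j$. For $\beta\in B$, let $\beta\otimes1$ act on $e_j$ as the scalar $\sigma^{-j}(\beta)\in A$. This makes $L$ an invertible $B\otimes_\Lambda A$-module. Define $A$-linear maps $\Sigma$ and $\Phi$, and a $\gamma$-semilinear map $\delta$, by
\[ \Sigma e_j=e_{j+1},\qquad \Phi e_j=gx^{cj}e_j,\qquad \delta e_j=e_{j-1}. \]
Then $\Sigma$ is $\sigma$-semilinear, $\Phi$ and $\delta$ commute with $B\otimes1$, and
\[ \Sigma^m=x,\qquad \delta^m=x^{-1},\qquad \Phi\Sigma\Phi^{-1}=x^c\Sigma=\Sigma^q. \]
The map $\delta$ commutes with $\Sigma$, and it commutes with $\Phi$ because $\gamma(g)=x^{-c}g$. At $x=1$ the object is unramified, $\Phi$ is the identity, and the $\Sigma$-invariants are freely generated by $e_0+\dots+e_{m-1}$.
\end{proof}

\begin{proposition}\label{prop:cyc}
Let $u$ be prime to $p-1$. If there is an open immersion $f:\Yc_2(\sigma)^\circ\to\Yc_2(\sigma^u)$, then $u\equiv\pm1\pmod{p-1}$.
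\end{proposition}

\begin{proof}
We may take $u$ to be a positive integer. If $L'\in\Yc_1(\sigma^u)(\Lambda)$, then $\xi(L')=\pm1$ is a norm from $\QQ(\zeta_p)$. It is therefore positive, and $L'$ is unramified. As $fM_1$ is a sum of two such objects, it is unramified, and proposition~\ref{prop:key} applies.

Take $L$ and $\delta$ as in lemma~\ref{lem:gauss}, put $M=L\oplus[A,1]$, and write $fM=L_1\oplus L_2$. Using $\delta$ on the first summand and $\gamma$ on the second, we get an isomorphism $\gamma^*M\to M$. It respects the action of $\TT$, and its $m$th power is $(x^{-1},1)\in\TT(A)$. Since $f$ commutes with base change, we obtain isomorphisms $\delta_i:\gamma^*L_i\to L_i$ with
\[ \delta_i^m=\chi_i(x^{-1},1). \]
Lemma~\ref{lem:norm} gives $\xi(L_i)=\chi_i(x,1)^u$, and so $\xi(L_1)/\xi(L_2)=x^u$ by \eqref{eq:weights}. Proposition~\ref{prop:key}, with $N=m$ and $R'=B$, now shows that $u$ is congruent modulo $p-1$ to a unit of $\Lambda$. The units of $\Lambda$ are the numbers $\pm p^j$, and these are congruent to $\pm1$.
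\end{proof}

\section{Changing the generator -- proofs}\label{sec:rescale}

It remains to prove proposition~\ref{prop:rescale}. We do so by raising $\Sigma$ to a power whose exponent is a unit of $R$ close to $u$.

\subsection{Powers of $\Sigma$.}
Fix an open subgroup $P'$ of $P$ that is normal in $W$ and trivial in $Q$, and put $X=X_s^{P'}(G)$ and $X'=X_{s^u}^{P'}(G)$. On $X'$, the letter $\Sigma$ denotes the image of $s^u$.

\begin{lemma}\label{lem:powers}
There is a positive integer $N$, prime to $p$, with the following properties. The element $s^N$ acts trivially on $P/P'$ and is trivial in $Q$. Over each of $X$ and $X'$, there is a homomorphism $U:\mathbb G_a\to\hat G$ such that $U(1)=\Sigma^N$, $U(z)$ commutes with $\Sigma$ and with $\rho(P)$, and
\[ \Phi U(z)\Phi^{-1}=U(qz). \]
\end{lemma}

\begin{proof}
Choose a closed embedding $\LG\subset GL_n$ over $\Lambda$. Let $N_0$ be a positive multiple of $q^{n!}-1$, prime to $p$, such that $s^{N_0}$ acts trivially on $P/P'$ and is trivial in $Q$. At each geometric point the $q$th power map permutes the eigenvalues of $\Sigma$, so $\Sigma^{N_0}$ is unipotent there. As $X$ and $X'$ are noetherian, there is an $h$ with $(\Sigma^{N_0}-1)^h=0$ on both. Let $N_1$ be the prime-to-$p$ part of $h!$, let $N=N_0N_1$, and set
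\[ U(z)=\sum_{i=0}^{h-1}\binom{N_1z}{i}(\Sigma^{N_0}-1)^i. \]
The binomial coefficients here lie in $\Lambda[z]$, and $U(z)=\Sigma^{Nz}$ for all integers $z\geq0$.

The coordinate rings of $X$ and $X'$ are torsion-free. Over a torsion-free ring, a polynomial that vanishes at all non-negative integers is zero. This gives $U(z+z')=U(z)U(z')$, so that $U$ is a homomorphism to $GL_n$. It then shows that $U$ factors through $\hat G$ and satisfies the stated commutation relations, since all of these statements hold for integers $z\geq0$.
\end{proof}

\subsection{The isomorphism.}

\begin{proof}[Proof of proposition~\ref{prop:rescale}]
Take $N$ as in lemma~\ref{lem:powers}. Choose integers $k$, $k'$ and $c$ with $k\equiv u\pmod N$ and $kk'=1+Nc$. By hypothesis there is $y\in R$ such that $\mu=k+Ny$ is a unit. Put $y'=-(c+k'y)/\mu$, so that
\begin{equation}\label{eq:symmetric}
c+k'y+ky'+Nyy'=0.
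\end{equation}
Define $f:X_R\to X'_R$ by leaving $\rho|_P$ and $\Phi$ unchanged and replacing $\Sigma$ with
\[ \Sigma'=\Sigma^kU(y). \]
Since $k\equiv u\pmod N$, the element $\Sigma'$ lies over $s^u$ in $Q$ and acts on $\rho|_P$ as $s^u$ does. Moreover
\[ \Phi\Sigma'\Phi^{-1}=\Sigma^{qk}U(qy)=(\Sigma')^q. \]
So $f$ is well defined, and the formula for $U$ shows that it is $\hat G$-equivariant. Define $f':X'_R\to X_R$ in the same way, using $k'$ and $y'$.

We have $(\Sigma')^N=U(\mu)$. The pullback under $f$ of the homomorphism $U$ on $X'$ therefore agrees with $z\mapsto U(\mu z)$ at all integers. The coordinate ring of $X_R$ is torsion-free, so the two are equal. By \eqref{eq:symmetric}, the composite $f'\circ f$ replaces $\Sigma$ with
\[ (\Sigma')^{k'}U(\mu y')=\Sigma\,U(c+k'y+\mu y')=\Sigma. \]
Equation \eqref{eq:symmetric} is symmetric in $(k,y)$ and $(k',y')$, so $f\circ f'$ is also the identity.

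At a geometric point of characteristic zero, $U(y)$ is unipotent and $\Sigma_{ss}^N=1$. Hence
\[ \Sigma'_{ss}=\Sigma_{ss}^k=\tau_\rho(s^u), \]
which says that $\tau_{f(\rho)}=\tau_\rho$.

Finally, choose a decreasing sequence $P'_1\supset P'_2\supset\cdots$ of subgroups as above, with trivial intersection. Then $X_s(G)$ is the disjoint union of $X_s^{P'_1}(G)$ and the open and closed subschemes $X_s^{P'_{i+1}}(G)\setminus X_s^{P'_i}(G)$, and likewise for $s^u$. The isomorphisms just constructed do not change $\rho|_P$, so they restrict to isomorphisms between the corresponding pieces. Their disjoint union is the required isomorphism.
\end{proof}

\end{document}
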